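\documentclass{llncs}
\usepackage{amsmath,amssymb}

\title{Fast approximation of eccentricities in hyperbolic graphs via middle points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chepoi, Dragan, Habib, Vax\`es, and Al-Rasheed that every graph $G=(V,E)$ with $\delta$-thin triangles has a shortest path tree preserving all eccentricities up to an additive error $O(\delta)$. Their errors are $3\delta+1$ in $O(\delta|E|)$ time and $6\delta+1$ in $O(|E|)$ time. We obtain both statements at once by showing that the linear time construction already has error at most $3\delta+1$, or $3\delta$ if the root may be the middle point of an edge. The proof applies one immediate consequence of thinness three times. It uses no estimate on the radius, the diameter, or the center of $G$, and no pair of mutually distant vertices. We also derive their approximation of all distances from a one-line recurrence.
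\end{abstract}

\section{Introduction}

The \emph{eccentricity} $ecc_G(x)$ of a vertex $x$ of a graph $G=(V,E)$ is its distance to a furthest vertex, and the reciprocal of this number is a standard index of centrality in networks. Under the Strong Exponential Time Hypothesis, even the largest eccentricity of a sparse graph cannot be computed in $O(|V|^{2-\epsilon})$ time~\cite{RV}. In a tree, by contrast, all eccentricities can be found in linear time. It is therefore useful to have an \emph{eccentricity $k$-approximating spanning tree} of $G$, that is, a spanning tree $T$ with $ecc_T(x)\le ecc_G(x)+k$ for all $x\in V$. The notion is due to Prisner~\cite{Pr}, who proved that chordal graphs have such trees with $k=2$.

Chepoi, Dragan, Habib, Vax\`es, and Al-Rasheed extended this to hyperbolic graphs. Their main result~\cite[Theorems 1 and 2]{CDHVA} states that, if $G$ has $\delta$-thin triangles, then one can achieve $k=3\delta+1$ in $O(\delta|E|)$ time and $k=6\delta+1$ in $O(|E|)$ time, and that all eccentricities can be estimated from above within the same errors and time bounds. The journal version~\cite{CDHVAj} lowers the first error to $2\delta$. The linear time algorithm picks any vertex $u$, a vertex $v$ furthest from $u$, and a vertex $t$ furthest from $v$, and grows a breadth-first-search tree from the middle of a shortest $(v,t)$-path. The slower algorithm repeats the scans until $v$ and $t$ are furthest from each other.

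The analysis in~\cite{CDHVA} compares everything with the radius. It relates the radius to the diameter, proves the two-scan estimate $d(v,t)\ge diam(G)-2\delta$ (which goes back to~\cite{CDEHV}), bounds the eccentricity of the root, and bounds the distance from the root to each eccentricity layer. The last two steps are carried out separately for the two algorithms. Later, Dragan and Guarnera~\cite{DG} worked with the four-point hyperbolicity $\delta'\le\delta$ and obtained the errors $4\delta'+1$ in $O(\delta'|E|)$ time and $6\delta'$ in $O(|E|)$ time. These bounds concern a different parameter: they do not yield $3\delta+1$, and we do not claim to recover them.

In this note, we prove that the linear time algorithm alone gives both parts of the theorem of~\cite{CDHVA}. Let $c^*$ be the middle point of the $(v,t)$-path and let $2r$ be the length of this path. We show that
\[
d(x,c^*)\le ecc_G(x)-r+\delta \qquad\text{and}\qquad d(c^*,y)\le r+2\delta
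\]
for all vertices $x$ and $y$. When the two inequalities are added, $r$ cancels, so it never has to be compared with the radius or the diameter.

The first inequality is known. It is implicit in the proof of~\cite[Proposition 2(d)]{CDHVA}, and its four-point form is~\cite[Corollary 1]{DG}. Combined with the two-scan estimate, however, it gives only $d(c^*,y)\le r+3\delta$, and repeated scans are then still needed to reach the error $3\delta+1$. Our contribution is the second inequality, which replaces both the two-scan estimate and the repeated scans. Like the proof of~\cite[Proposition 3(b)]{CDHVA}, its proof makes a detour along a shortest $(u,v)$-path. The difference is that we enter and leave this path from middle points of geodesics rather than from centers of tripods.

The whole proof is in Section~\ref{sec:main}, and it uses nothing beyond the definition of thinness. The remaining parts are supplements. Section~\ref{sec:more} deduces the $2\delta$ bound of~\cite{CDHVAj} and estimates on the radius and the center. Section~\ref{sec:dist} shortens the second result of~\cite{CDHVA}, on approximating all distances.

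\section{Preliminaries}

\subsection{Eccentricities and shortest path trees}

Graphs are finite, connected, undirected, and unweighted. We view each edge of $G=(V,E)$ as a segment of length 1, so that the shortest path distance $d$ is defined for inner points of edges as well as for vertices. A \emph{geodesic} $[a,b]$ is a shortest path between vertices $a$ and $b$. Its \emph{middle point}, at distance $d(a,b)/2$ from both ends, is either a vertex or the middle point of an edge.

For a point $p$, set $ecc_G(p)=\max_{y\in V}d(p,y)$. The smallest and the largest eccentricity of a vertex are the \emph{radius} $rad(G)$ and the \emph{diameter} $diam(G)$. The vertices of eccentricity $rad(G)$ form the \emph{center} $C(G)$. We write $F(x)$ for the set of vertices at distance $ecc_G(x)$ from $x$, and call $x,y$ \emph{mutually distant} if $y\in F(x)$ and $x\in F(y)$.

If $p$ is a vertex, a breadth-first search from $p$ produces a \emph{$BFS(p)$-tree}. If $p$ is the middle point of an edge, we start the search with both ends of this edge in the queue and join the two resulting trees by the edge. In both cases we get, in $O(|E|)$ time, all distances $d(p,x)$ and a spanning tree $T$ with $d_T(p,x)=d(p,x)$ for every $x\in V$.

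\subsection{Thin geodesic triangles}

The \emph{Gromov product} of $b$ and $z$ at $a$ is
\[
(b|z)_a=\tfrac12\bigl(d(a,b)+d(a,z)-d(b,z)\bigr).
\]
By the triangle inequality, $0\le (b|z)_a\le\min\{d(a,b),d(a,z)\}$. The graph $G$ has \emph{$\delta$-thin triangles} if, for all vertices $a,b,z$, all geodesics $[a,b]$ and $[a,z]$, and all points $p\in[a,b]$ and $q\in[a,z]$,
\begin{equation}\label{eq:thin}
d(a,p)=d(a,q)\le (b|z)_a \quad\Longrightarrow\quad d(p,q)\le\delta .
\end{equation}
This is the definition used in~\cite{CDHVA}: the pairs $p,q$ in~\eqref{eq:thin} are those that are identified when a geodesic triangle is folded onto a tripod. It is one of the standard forms of Gromov hyperbolicity~\cite{Gr}.

\section{Fast approximation of eccentricities}

\subsection{All eccentricities in linear time}\label{sec:main}

Thinness will be used only through the following observation.

\begin{lemma}\label{lem:mid}
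Let $G$ have $\delta$-thin triangles, and let $a,b,z$ be vertices with $d(z,b)\le d(z,a)$. Then the middle point of any geodesic $[a,b]$ is within $\delta$ of the point of any geodesic $[a,z]$ at distance $d(a,b)/2$ from $a$.
\end{lemma}

\begin{proof}
The hypothesis gives $d(a,b)/2\le (b|z)_a\le d(a,z)$. Hence the point of $[a,z]$ exists and~\eqref{eq:thin} applies. \qed
\end{proof}

\begin{proposition}\label{prop:main}
Let $G$ have $\delta$-thin triangles, and let $u\in V$, $v\in F(u)$, and $t\in F(v)$. Let $c^*$ be the middle point of a geodesic $[v,t]$, and put $r=d(v,t)/2$. Then, for all vertices $x$ and $y$,
\begin{enumerate}
\item[$(a)$] $d(x,c^*)\le \max\{d(x,v),d(x,t)\}-r+\delta\le ecc_G(x)-r+\delta$;
\item[$(b)$] $d(y,c^*)\le r+2\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Name the ends of $[v,t]$ as $a,b$ so that $d(x,b)\le d(x,a)$. By Lemma~\ref{lem:mid}, $c^*$ is within $\delta$ of the point of $[a,x]$ at distance $r$ from $a$. That point is at distance $d(x,a)-r$ from $x$.

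(b) Let $y^*$ be the middle point of a geodesic $[v,y]$, and put $\ell=d(v,y)/2$. Since $t\in F(v)$, we have $\ell\le r$. Since $v\in F(u)$, Lemma~\ref{lem:mid} applies with $(a,b,z)=(v,y,u)$ and with $(a,b,z)=(v,t,u)$. Thus, on a fixed geodesic $[v,u]$, the points $p$ and $q$ at distances $\ell$ and $r$ from $v$ satisfy $d(y^*,p)\le\delta$ and $d(q,c^*)\le\delta$. Going through $y,y^*,p,q,c^*$ in this order, we get
\[
d(y,c^*)\le \ell+\delta+(r-\ell)+\delta=r+2\delta ,
\]
as required. \qed
\end{proof}

\begin{theorem}\label{th:main}
Let $G=(V,E)$ have $\delta$-thin triangles. In $O(|E|)$ total time, and without knowing $\delta$, one can compute a spanning tree $T$ of $G$ and estimates $\hat e(x)$ such that, for every $x\in V$,
\[
ecc_G(x)\le ecc_T(x)\le \hat e(x)\le ecc_G(x)+3\delta .
\]
With $3\delta+1$ in place of $3\delta$, one can take for $T$ a shortest path tree rooted at a vertex.
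\end{theorem}

\begin{proof}
Two breadth-first searches, from an arbitrary vertex $u$ and then from $v$, find $v$, $t$, and $c^*$ as in Proposition~\ref{prop:main}. A third gives a $BFS(c^*)$-tree $T$ and the numbers $\hat e(x):=d(x,c^*)+ecc_G(c^*)$. For all vertices $x,y$,
\[
d(x,y)\le d_T(x,y)\le d(x,c^*)+d(c^*,y)\le (ecc_G(x)-r+\delta)+(r+2\delta).
\]
Taking the maximum over $y$ proves the first assertion. For the second, replace $c^*$ by a nearest vertex. This increases each of the two distances to the root by at most $\frac12$. \qed
\end{proof}

Theorem~\ref{th:main} combines the smaller error with the smaller running time of~\cite[Theorems 1 and 2]{CDHVA}, so it contains all of their assertions.

\subsection{Mutually distant vertices, radius, and center}\label{sec:more}

The results of this subsection were not needed above, but each now takes only a few lines. Part (a) below is the bound of~\cite{CDHVAj}. Part (b) is the relation between eccentricity and distance to the center from~\cite[Corollary 1]{CDHVA}, where the error is $4\delta+2$. The bound in part (c) is obtained in~\cite[Corollary 2]{CDHVA} in $O(\delta|E|)$ time.

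\begin{corollary}
Let $G=(V,E)$ have $\delta$-thin triangles.
\begin{enumerate}
\item[$(a)$] In $O((\delta+1)|E|)$ time, the error $3\delta$ in Theorem~\ref{th:main} can be lowered to $2\delta$.
\item[$(b)$] For every vertex $x$, $\;ecc_G(x)\le d(x,C(G))+rad(G)\le ecc_G(x)+4\delta+1$.
\item[$(c)$] A vertex of eccentricity at most $rad(G)+\delta$ can be found in $O(|E|)$ time.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) As long as $ecc_G(t)>d(v,t)$, replace $(u,v,t)$ by $(v,t,t')$ with $t'\in F(t)$. Each round increases the integer $d(v,t)$, which is initially at least $diam(G)-4\delta$ by Proposition~\ref{prop:main}(b). Hence $v$ and $t$ are mutually distant after at most $4\delta$ rounds. For this pair every vertex is within $2r$ of both $v$ and $t$, so Proposition~\ref{prop:main}(a) gives $ecc_G(c^*)\le r+\delta$. Use this instead of Proposition~\ref{prop:main}(b) in the proof of Theorem~\ref{th:main}.

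(b) The left inequality is the triangle inequality. For the right one, take the pair found in (a). A vertex nearest to $c^*$ shows that $rad(G)\le r+\delta+\frac12$. Applying Proposition~\ref{prop:main}(a) to $x$ and to any $z\in C(G)$, we obtain
\[
d(x,z)\le ecc_G(x)+rad(G)-2r+2\delta\le ecc_G(x)-rad(G)+4\delta+1 .
\]

(c) In the proof of Proposition~\ref{prop:main}(b), the point $q$ does not depend on $y$, and $d(y,q)\le r+\delta$. So the vertex of $[v,u]$ at distance $\lceil r\rceil$ from $v$ has eccentricity at most $\lceil r\rceil+\delta$. Finally, $\lceil r\rceil\le rad(G)$ because $2r=d(v,t)\le 2\,rad(G)$. \qed
\end{proof}

\section{Fast approximation of distances}\label{sec:dist}

The second result of~\cite{CDHVA}, which builds on~\cite{Dr}, estimates $d(x,y)$ by climbing a breadth-first-search tree from $x$ and $y$ until the two ancestors are close. We keep this idea and the estimate behind it~\cite[Proposition 6]{CDHVA}. Instead of searching for the level at which the ancestors become close, however, we take a minimum along the way. This removes the bookkeeping with families of subtrees, and also the need for a threshold depending on $\delta$.

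Fix a $BFS(s)$-tree rooted at a vertex $s$. Let $\pi(x)$ be the parent of $x\ne s$, and let $h(x)=d(s,x)$ be the height of $x$. Given a table $\tilde d$ of rough distance estimates, set $\hat d(x,x)=0$ and, whenever the search visits $x$ later than $y$,
\[
\hat d(x,y)=\hat d(y,x)=\min\{\tilde d(x,y),\ 1+\hat d(\pi(x),y)\}.
\]
Both $\pi(x)$ and $y$ precede $x$, so processing the vertices $x$ in the order of the search fills the table $\hat d$ in $O(|V|^2)$ time.

\begin{proposition}\label{prop:dist}
Let $G$ have $\delta$-thin triangles, and let $\lambda\ge0$. Suppose that $\tilde d\ge d$, and that $\tilde d(x,y)\le\lambda$ whenever $d(x,y)\le\delta$. Then $d\le\hat d\le d+\lambda+1$.
\end{proposition}

\begin{proof}
The inequality $d\le\hat d$ follows by induction from $d(x,y)\le 1+d(\pi(x),y)$. For the other one, let $x_k$ and $y_k$ be the ancestors of $x$ and $y$ at height $k=\lfloor (x|y)_s\rfloor$. By~\eqref{eq:thin}, $d(x_k,y_k)\le\delta$, and so $\hat d(x_k,y_k)\le\lambda$.

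Starting from the pair $x,y$, repeatedly replace the later vertex by its parent. Each step lowers the value of $\hat d$ by at most 1. The later vertex never has the smaller height, so we arrive at $x_k,y_k$ after $h(x)+h(y)-2k$ steps, unless the two vertices coincide earlier, in which case the value reached is 0. Since $2k\ge 2(x|y)_s-1$, either way
\[
\hat d(x,y)\le h(x)+h(y)-2k+\lambda\le d(x,y)+1+\lambda ,
\]
as required. \qed
\end{proof}

The next theorem contains~\cite[Theorems 3 and 4]{CDHVA}. There, part (b) assumes that $\delta$ or an approximation of it is known.

\begin{theorem}
Let $G=(V,E)$ have $\delta$-thin triangles. All distances of $G$ can be estimated from above
\begin{enumerate}
\item[$(a)$] with additive error at most $\delta+1$ in $O(|V|^2)$ time, given $\delta$ and the graph $G^\delta$ joining the pairs of vertices at distance at most $\delta$;
\item[$(b)$] with additive error at most $2\delta+2$ in $O(|V|^2\log^2|V|)$ time, given only $G$.
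\end{enumerate}
\end{theorem}

\begin{proof}
For (a), let $\tilde d(x,y)$ be $\delta$ if $d(x,y)\le\delta$ and $\infty$ otherwise, and apply Proposition~\ref{prop:dist} with $\lambda=\delta$. For (b), we use the same preprocessing as~\cite{CDHVA}: in any unweighted undirected graph, the algorithm of Berman and Kasiviswanathan~\cite{BK} computes a table with $d\le\tilde d\le 2d+1$ in $O(|V|^2\log^2|V|)$ time. Apply Proposition~\ref{prop:dist} with $\lambda=2\delta+1$. \qed
\end{proof}

\end{document}
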